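\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\qp}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lot}{\otimes^{\mathrm{L}}}
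\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ch}{ch}

\title{Schubert complexes for quiver loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sam's Schubert complex resolves a maximal Cohen--Macaulay module of rank one on a matrix Schubert variety, and its Euler characteristic is a double Schubert polynomial. We determine the connected quivers without oriented cycles for which every orbit closure has such a complex, with the quiver polynomial as its Euler characteristic. In any characteristic, they are exactly the Dynkin and extended Dynkin quivers. If every vertex is a source or a sink, the complexes are linear, so they resolve Ulrich modules of rank one. The main tool is an acyclicity criterion in which a bound on the degrees of a complex replaces the usual bound on its length.
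\end{abstract}

\section*{Introduction.}

Let $Q$ be a quiver without oriented cycles, and let $X$ be a Cohen--Macaulay variety with a vector bundle for each vertex of $Q$ and a bundle map for each arrow. A representation $M$ of $Q$ with matching dimensions defines a degeneracy locus in $X$, consisting of the points where the fiber lies in the orbit closure $\Omega_M$. When this locus has the expected codimension $c$, its class is the value of the quiver polynomial $\qp_M$ at the Chern roots of the bundles \cite{BF,Buch}. A single arrow gives the Thom--Porteous formula. The quiver $E_1\to\cdots\to E_n\to F_n\to\cdots\to F_1$ gives Fulton's loci \cite{Fulton}, for which $\qp_M$ is a double Schubert polynomial.

Sam \cite{Sam} showed that for Fulton's loci this polynomial is the Euler characteristic of an acyclic complex of length $c$, the Schubert complex. Its terms are polynomial functors of degree $c$ in the bundles, and it resolves a maximal Cohen--Macaulay module of rank one on the locus. For a generic matrix the resolution is linear, so the module is an Ulrich module. This extends a property of the Schur complexes of \cite{ABW}; see also \cite{BRW} for determinantal varieties.

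We find the exact range of quivers for which Sam's theorem holds. Our main result, Theorem~\ref{main}, produces a complex with these properties for every orbit closure of every Dynkin or extended Dynkin quiver, in any orientation and any characteristic. The complex is linear when the orientation is bipartite. For Dynkin quivers the construction works over $\Z$, and the module is unique and is the direct image of an explicit line bundle on a desingularization. It specializes to Sam's module, and so provides a geometric construction of the kind requested in the last remark of \cite{Sam}. Conversely, every other connected quiver has an orbit closure with no maximal Cohen--Macaulay module of rank one (Theorem~\ref{wild}). Hence all orbit closures of a connected quiver have Ulrich modules of rank one if and only if the quiver is bipartite and of Dynkin or extended Dynkin type. This applies, for instance, to all orbit closures of matrix pencils, some of which are neither unibranch nor Cohen--Macaulay \cite{Zbad}. Projective varieties need not have Ulrich modules of any rank \cite{Anghel}.

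Orbit closures of type A can be related to Schubert varieties \cite{KR}, and hence to \cite{Sam}. We know of no earlier form of the theorem in types D and E or for extended Dynkin quivers. Orbit closures of types A and D are Cohen--Macaulay \cite{BZ}. For loci defined by the existence of a single subrepresentation, the geometric technique of \cite{Weyman} has been used to resolve coordinate rings \cite{LW} and to find maximal Cohen--Macaulay modules \cite{Fei}. Our construction lifts Rim\'anyi's expression of Dynkin quiver polynomials as products in the cohomological Hall algebra \cite{Rimanyi}, which rests on Reineke's desingularization \cite{Reineke}. Polynomial complexes and a twisted Hall product on them appear in the recent preprint \cite{Cat}, which uses them to categorify that algebra. We claim no novelty for this formalism, and we prove the part that we use (Lemma~\ref{product}).

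The difficulty is to show that the resulting objects of the derived category are Cohen--Macaulay modules. Theorem~\ref{criterion} does this without computing any sheaf cohomology on the desingularization. It says that a polynomial complex of degree $c$ which is supported in codimension $c$, and is acyclic at the generic points of its support, is acyclic everywhere and resolves a Cohen--Macaulay module.

Section~\ref{sec:poly} proves this criterion. Section~\ref{sec:constr} constructs the modules for extensions and for representations in a tube. Section~\ref{sec:main} contains the main theorem, its converse, and examples. In Section~\ref{sec:loci} we return to vector bundles and close with some remarks.

\subsection*{Conventions.}

We work over an algebraically closed field $K$ of any characteristic. Quivers are finite and, except in Remark~\ref{cycles}, have no oriented cycles. A quiver is {\bf bipartite} if each vertex is a source or a sink. For representations $L,N$ we put $[L,N]=\dim\Hom(L,N)$ and $[L,N]^1=\dim\Ext^1(L,N)$. Complexes are indexed homologically, and {\bf acyclic} means that the homology vanishes outside degree $0$. The empty set has dimension $-\infty$. We use the acyclicity lemma of \cite{PS} in the following form: a complex of finite free modules over a Noetherian ring, lying in degrees $0,\dots,c$, is acyclic if it is exact at all primes of depth less than $c$.

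\section{Polynomial complexes.}\label{sec:poly}

\subsection{Preliminaries.}

Given vector spaces $V=(V_i)$ indexed by the vertices of $Q$, set
\[
\Rep(V)=\bigoplus_{i\to j}\Hom(V_i,V_j),\qquad G=\prod_i\GL(V_i),\qquad A=K[\Rep(V)].
\]
For representations $L$ and $N$ there is an exact sequence
\begin{equation}\label{ringel}
0\to\Hom(L,N)\to\bigoplus_i\Hom(L_i,N_i)\xrightarrow{d_L(N)}\bigoplus_{a\colon i\to j}\Hom(L_i,N_j)\to\Ext^1(L,N)\to0,
\end{equation}
where $d_L(N)(\varphi)=(N_a\varphi_i-\varphi_jL_a)_a$. So the Euler form $\langle L,N\rangle=[L,N]-[L,N]^1$ depends only on dimension vectors. Write $O_M$ for the orbit of $M\in\Rep(V)$ and $\Omega_M$ for its closure. The stabilizer $\Aut(M)$ is open in $\Hom(M,M)$, so it is connected and the orbit map is separable. The normal space to $O_M$ at $M$ is $\Ext^1(M,M)$, and we denote its dimension by $c(M)$.

Choose bases of the $V_i$. Let $T\subseteq G$ be the diagonal torus, with weights $x_{i,p}$ on $V_i$. The variables of $A$ have weights $x_{i,p}/x_{j,q}$ for arrows $i\to j$, and this grading is positive. The {\bf quiver polynomial} $\qp_M\in\Z[x]$ is the equivariant class of $\Omega_M$, normalized so that the zero locus of the variable above has class $x_{j,q}-x_{i,p}$.

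A representation of $T$ or $G$ is {\bf polynomial of degree $c$} if its weights are monomials of degree $c$ with no negative exponents. An {\bf equivariant complex} is an object $C$ of the bounded derived category of finitely generated $G$-equivariant $A$-modules. Put $\Tor_k(C)=\Hs_k(C\lot_AK)$, where $K$ is the residue field of the origin. As a $T$-graded complex, $C$ has a minimal free resolution with terms $A\otimes\Tor_k(C)$. We call $C$ {\bf polynomial of degree $c$} if all the $\Tor_k(C)$ are.

\begin{definition}
A {\bf Schubert module} for $M$ is a $G$-equivariant maximal Cohen--Macaulay $K[\Omega_M]$-module of rank one which, as an $A$-module, is polynomial of degree $c(M)$. Its minimal free resolution over $A$ is a {\bf Schubert complex} for $M$.
\end{definition}

A Schubert complex has length $c(M)$. It can be chosen $G$-equivariantly if $K$ has characteristic $0$, and also if it is linear, since each syzygy module is then generated by its part of lowest degree.

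\begin{lemma}\label{euler}
If $S$ is a Schubert module for $M$, then $\sum_k(-1)^k\ch\Tor_k(S)=\qp_M$.
\end{lemma}

\begin{proof}
The left side is the K-polynomial $\kappa(x)$ of $S$. Since $S$ has multiplicity one along $\Omega_M$, the part of degree $c(M)$ in $\kappa(1+x)$ is $\qp_M(x)$, by the additivity of multidegrees \cite[\S8.5]{MS}. But $\kappa$ is a homogeneous polynomial of degree $c(M)$, so this part is $\kappa(x)$.
\end{proof}

\subsection{An acyclicity criterion.}

For a complex $C$ with bounded coherent homology on a variety, consider the condition
\begin{equation}
\dim\supp\Hs_0(C)\le d,\qquad \dim\supp\Hs_k(C)<d\quad\text{for }k\ne0.\tag{$*_d$}
\end{equation}

\begin{lemma}\label{star}
Suppose that $C$ satisfies $(*_d)$.
\begin{compactenum}[\rm (a)]
\item If $p$ is a proper morphism, then $\mathrm{R}p_*C$ satisfies $(*_d)$.
\item The derived restriction of $C$ to a general member of a base point free linear system satisfies $(*_{d-1})$.
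\end{compactenum}
\end{lemma}

\begin{proof}
For (a), remove from the target the images of $\supp\Hs_k(C)$ for $k\neq0$, and the points over which $\supp\Hs_0(C)$ has an infinite fiber. These form a closed set of dimension less than $d$, and on its complement $\mathrm{R}p_*C=p_*\Hs_0(C)$. For (b), a general member $D$ contains no associated point of any $\Hs_k(C)$. Hence $\Hs_k(C|_D)=\Hs_k(C)|_D$, and each nonempty support drops in dimension.
\end{proof}

For $n=2$, the next theorem is a derived variant of the characterization of Ulrich sheaves by the vanishing of consecutive twists \cite[\S2]{ES}. Nothing is assumed about the homological degrees in which $C$ lies.

\begin{theorem}\label{criterion}
Let $A$ be a polynomial ring over $K$, graded by $\Z^n$ so that each variable has degree $\eps_i-\eps_j$ for some $i<j$. Let $C$ be a bounded complex of finite graded free modules whose generators have degrees $\mu\in\Z_{\ge0}^n$ with $\mu_1+\cdots+\mu_n=c$. Suppose that $C$ satisfies $(*_{\dim A-c})$.
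\begin{compactenum}[\rm (a)]
\item $\Tor_k(C)_\mu=0$ unless $\mu_1\le k\le c$.
\item $C$ is acyclic, and $\Hs_0(C)$ is zero or Cohen--Macaulay of codimension $c$.
\item If $n=2$, then $\Tor_k(C)$ is concentrated in degree $(k,c-k)$.
\end{compactenum}
\end{theorem}

\begin{proof}
We prove (a) by induction on $n$, for all $c$ at once. If $n=1$, then $A=K$, and the hypothesis says that $C$ is exact when $c>0$ and acyclic when $c=0$. So let $n\ge2$.

\medskip\noindent{\bf Step 1.} We may assume that $A=A'[u_0,\dots,u_m]$, where $m\geq c$, each $u_l$ has degree $\eps_1-\eps_2$, and the degrees in $A'$ do not involve $\eps_1$.

\medskip
Replace each variable $v$ of degree $\eps_1-\eps_j$ with $j>2$ by a product $uv'$ of two new variables, of degrees $\eps_1-\eps_2$ and $\eps_2-\eps_j$. Then adjoin unused variables of degree $\eps_1-\eps_2$. This base change is graded and flat, because $K[v]\to K[u,v']$ is flat. It therefore preserves the hypotheses, and it does not change $\Tor_k(C)$.

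Let $C^j$ be the summand of the complex $C/(u_0,\dots,u_m)C$ of $A'$-modules which is spanned by the generators with $\mu_1=j$. We must show that $\Tor_k(C^j)=0$ unless $j\le k\le c$.

\medskip\noindent{\bf Step 2.} We construct complexes over $A'$ to which the induction hypothesis applies.

\medskip
Using the grading by $\mu_1$, sheafify $C$ to a complex $\widetilde C$ on $\PP^m\times\Spec A'$. Its terms are those of $\bigoplus_j\OO(-j)\otimes C^j$, and the summands with $j$ at most a given number form a subcomplex. For $0\le i\le c$, choose a general linear subspace $\PP^i\subseteq\PP^m$. The sheaves $\OO_{\PP^i}(-j-1)$ with $j\geq 0$ have cohomology only in degree $i$. So the direct image of $\widetilde C(-1)|_{\PP^i\times\Spec A'}$ on $\Spec A'$ is computed by a complex $B^i$ with terms
\[
\bigoplus_{j=i}^c\Hs^i(\PP^i,\OO(-j-1))\otimes C^j,
\]
after its homological degrees are lowered by $i$. Call this shifted complex $D^i$. Since $\widetilde C$ satisfies $(*_{\dim A'+m-c})$, Lemma~\ref{star} shows that $D^i$ satisfies $(*_{\dim A'-(c-i)})$.

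The $u_l$ have degree zero in the grading by $(\mu_1+\mu_2,\mu_3,\dots,\mu_n)$, so $D^i$ inherits this grading. Subtract $i$ from its first coordinate. Only generators with $\mu_1\ge i$ contribute to $D^i$, so the new degrees lie in $\Z_{\ge0}^{n-1}$ and have sum $c-i$. By induction, $\Tor_k(D^i)=0$ unless $0\le k\le c-i$. Thus $\Tor_k(B^i)=0$ unless $i\le k\le c$.

\medskip\noindent{\bf Step 3.} We prove the required vanishing for $C^i$ by descending induction on $i$.

\medskip
The space $\Hs^i(\PP^i,\OO(-i-1))$ has dimension one, so $C^i$ is a subcomplex of $B^i$. The quotient is filtered by direct sums of copies of the $C^j$ with $i<j\le c$. Hence $\Tor_{k+1}(B^i/C^i)=0$ unless $i\le k\le c-1$. Now (a) follows from Step 2 and the exact sequence
\[
\Tor_{k+1}(B^i/C^i)\to\Tor_k(C^i)\to\Tor_k(B^i).
\]

\medskip\noindent{\bf Step 4.} We deduce (b) and (c).

\medskip
By (a), the minimal complex homotopy equivalent to $C$ lies in degrees $0,\dots,c$. It is exact at primes of height less than $c$, so (b) follows from the acyclicity lemma and the Auslander--Buchsbaum formula. If $n=2$, the dual of the minimal complex resolves $\Ext^c_A(\Hs_0(C),A)$, and it satisfies the hypotheses of the theorem once $(c,c)$ is added to its degrees. Applying (a) to it gives $c-\mu_1\le c-k$ whenever $\Tor_k(C)_\mu\ne0$. So $\mu_1=k$.
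\end{proof}

\begin{corollary}\label{recognize}
Let $C$ be an equivariant complex which is polynomial of degree $c(M)$ and has support $\Omega_M$. Suppose that its localization at the generic point of $\Omega_M$ is a module of length one placed in degree $0$. Then $C$ is a Schubert module for $M$. If $Q$ is bipartite, then every Schubert complex is linear.
\end{corollary}

\begin{proof}
Number the vertices so that all arrows increase, and apply Theorem~\ref{criterion} to the minimal resolution of $C$, graded by the center of $G$. We find that $C$ is a Cohen--Macaulay module. It embeds in its localization at the generic point of $\Omega_M$, so it is a $K[\Omega_M]$-module of rank one. For bipartite $Q$, apply part (c) to the $\Z^2$-grading by total degree in the sources and in the remaining vertices.
\end{proof}

\section{Constructions.}\label{sec:constr}

\subsection{Extensions.}

Let $V=V'\oplus V''$, where $V'$ and $V''$ have dimension vectors $d'$ and $d''$. Let $Y=\prod_i\Gr(d'_i,V_i)=G/H$, where $H$ is the stabilizer of $V'$, and let $\RR_i$ and $\QQ_i$ be the tautological subbundles and quotient bundles. The representations that preserve $V'$ form a subspace $Z_0\subseteq\Rep(V)$. Put $Z=G\times^HZ_0\subseteq Y\times\Rep(V)$, with its projection $\pi\colon Z\to\Rep(V)$. Then $\dim Z=\dim\Rep(V)+\langle d',d''\rangle$.

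Let $S'$ and $S''$ be equivariant modules on $\Rep(V')$ and $\Rep(V'')$. The pullback $\NN_0$ of $S'\boxtimes S''$ along $Z_0\to\Rep(V')\times\Rep(V'')$ is $H$-equivariant, so it induces a $G$-equivariant sheaf $\NN$ on $Z$. Define
\begin{equation}
S'*S''=\mathrm{R}\pi_*(\NN\otimes\LL),\qquad
\LL=\bigotimes_{i\to j}(\det\QQ_j)^{d'_i}\otimes\bigotimes_i(\det\QQ_i)^{-d'_i}.
\end{equation}
For the following lemma, compare \cite{Cat}. Our proof is a weight estimate in the style of \cite{Teleman}.

\begin{lemma}\label{product}
If $S'$ and $S''$ are polynomial of degrees $c'$ and $c''$, then $S'*S''$ is polynomial of degree $c'+c''-\langle d',d''\rangle$.
\end{lemma}

\begin{proof}
We have $(S'*S'')\lot_AK=\mathrm{R}\Gamma(Y,(\NN\lot_AK)\otimes\LL)$. The homology sheaves of $\NN\lot_AK$ are homogeneous vector bundles on $Y$. Since $\NN$ is flat over $Y$, their fibers at $V'$ are the $\Tor_k(\NN_0)$. As a representation of $T$, the sum of these fibers is
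\[
\Tor_\bullet(S')\otimes\Tor_\bullet(S'')\otimes\bigwedge\nolimits^\bullet\Big(\bigoplus_{i\to j}V'_i\otimes (V''_j)^*\Big).
\]
The first factor of $\LL$ clears all negative exponents here. The total degree is read off from the action of the scalars. So it suffices to prove the following: if $\mathcal W$ is a homogeneous bundle whose fiber at $V'$ has no negative exponents, then the cohomology of $\FF=\mathcal W\otimes\bigotimes_i(\det\QQ_i)^{-d'_i}$ has none either.

Fix a basis vector $e\in V_i$, let $V_i^\circ$ be the span of the others, and put $r=d'_i$. We take weights for the one-parameter subgroup that scales $e$. Its fixed locus is the union of $Y_0=\{e\in\RR_i\}$ and $Y_1=\{\RR_i\subseteq V_i^\circ\}$. All $T$-fixed points are Weyl group translates of $V'$, so $\mathcal W$ has nonnegative weights on both. Hence the weights of $\FF$ are at least $0$ on $Y_0$ and at least $-r$ on $Y_1$.

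The open set $Y\setminus Y_1$ is a vector bundle over $Y_0$ whose fiber coordinates have weight $1$. So the direct image of $\FF|_{Y\setminus Y_1}$ on $Y_0$, and therefore $\Hs^\bullet(Y\setminus Y_1,\FF)$, has nonnegative weights. The normal bundle $\nu$ of $Y_1$ has rank $r$ and weight $1$. The only nonzero local cohomology sheaf of $\FF$ along $Y_1$ has an exhaustive filtration with quotients $\FF|_{Y_1}\otimes\det\nu\otimes(\operatorname{Sym}^l\nu^*)^*$ for $l\geq0$. So $\Hs^\bullet_{Y_1}(Y,\FF)$ also has nonnegative weights. The long exact sequence of local cohomology finishes the proof.
\end{proof}

\begin{proposition}\label{extension}
Let $0\to M'\to M\to M''\to0$ be an exact sequence such that
\begin{equation}\label{generic}
[M,M]=[M',M']+[M'',M'']+\langle M'',M'\rangle.
\end{equation}
If $S'$ and $S''$ are Schubert modules for $M'$ and $M''$, then $S'*S''$ is a Schubert module for $M$. Condition \eqref{generic} holds if $M=M'\oplus M''$ and $[M',M'']=[M'',M']^1=0$.
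\end{proposition}

\begin{proof}
The last statement is immediate. By bilinearity of the Euler form, \eqref{generic} says that $c(M)=c(M')+c(M'')-\langle M',M''\rangle$. So $S'*S''$ is polynomial of degree $c(M)$.

The sheaf $\NN$ has rank one on an irreducible subvariety $\widetilde\Omega\subseteq Z$ of codimension $c(M')+c(M'')$. Thus $\dim\widetilde\Omega=\dim\Omega_M$. Since $\pi(\widetilde\Omega)$ contains $M$, it equals $\Omega_M$. Every orbit in $\widetilde\Omega$ over $O_M$ is dense, so there is only one. The fiber over $M$ is then a finite set on which the connected group $\Aut(M)$ acts transitively, so it is a point. The separable map $G\to O_M$ factors through this orbit, so $\widetilde\Omega\to\Omega_M$ is birational. Now apply Corollary~\ref{recognize}.
\end{proof}

Call a decomposition $M=M^1\oplus\cdots\oplus M^s$ {\bf directed} if $[M^k,M^l]=0$ for $k<l$ and $[M^l,M^k]^1=0$ for $k\le l$. The Auslander--Reiten quiver provides such an ordering of the isotypic components for every representation of a disjoint union of Dynkin quivers, and for every preprojective or preinjective representation of any quiver.

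\begin{corollary}\label{directed}
A representation with a directed decomposition has a Schubert module.
\end{corollary}

\begin{proof}
Each $M^k$ has a dense orbit, so the coordinate ring $A^k$ of its representation space is a Schubert module for it. Take $A^1*(A^2*(\cdots*A^s))$.
\end{proof}

\subsection{Tubes.}\label{sec:tubes}

Let $Q$ be extended Dynkin. We recall the following facts from \cite[\S3.6]{Ringel}. Every representation is a sum $I\oplus R\oplus P$ of a preinjective, a regular and a preprojective one. For any representations of these three kinds,
\begin{equation}\label{trisection}
[I,R\oplus P]=[R,P]=0,\qquad [R\oplus P,I]^1=[P,R]^1=0.
\end{equation}
The regular representations form an exact abelian subcategory. It is a direct sum of {\bf tubes}, with no maps or extensions between different tubes. The indecomposables of a tube are uniserial and are determined by their top and their length. Socles and lengths will always be taken inside the tube. The simple objects of a tube can be labeled $E_k$, for $k\in\Z/r$, so that the Auslander--Reiten formula reads
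\begin{equation}\label{AR}
[N,E_{k+1}]^1=[E_k,N]\qquad\text{for every representation }N.
\end{equation}
In each dimension there are finitely many isomorphism classes of preprojectives, of preinjectives, and of objects of a given tube.

We fix a tube and begin with its semisimple objects.

\begin{lemma}\label{homlocus}
If $M=\bigoplus_kE_k^{m_k}$, then $\Omega_M=\{N\in\Rep(V)\mid[E_k,N]\ge m_k\text{ for all }k\}$ as sets.
\end{lemma}

\begin{proof}
Call the right side $D$. By \eqref{AR}, $\langle E_k,M\rangle=m_k-m_{k+1}$ and $c(M)=\sum_km_km_{k+1}$. So the kernel of $d_{E_k}(N)$ has dimension at least $m_k$ exactly when its cokernel has dimension at least $m_{k+1}$. Thus $D$ is the preimage of a product of determinantal varieties of total codimension $c(M)$, and all its components have codimension at most $c(M)$. It is enough to show that $D\setminus O_M$ has larger codimension.

Write $N\in D$ as $I\oplus R_1\oplus R_2\oplus P$, with $R_1$ in our tube and $R_2$ in the sum of the others. Put $a_k=[E_k,I]$ and $b_k=[E_k,R_1]$, so that $a_k+b_k\ge m_k$. If $I=0$, then $M$ embeds in $\soc R_1$, and so $N\cong M$. Suppose that $I\ne0$. By \eqref{trisection} and \eqref{AR},
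\[
[I,N]^1=[I,N]-\langle I,M\rangle=[I,I]+[I,M]^1>\sum_ka_km_{k+1}.
\]
The map $\Ext^1(R_1,N)\to\Ext^1(\soc R_1,N)$ is onto, so
\[
[R_1,N]^1\ge\sum_kb_k[E_k,N]^1\ge\sum_kb_km_{k+1}.
\]
Adding these and using $[R_2,N]^1\geq[R_2,R_2]^1$, we obtain
\begin{equation}\label{excess}
c(N)-c(R_2)>c(M).
\end{equation}

There are finitely many choices of $N_0=I\oplus R_1\oplus P$. Fix one. The representations $R_2$ for which $N=N_0\oplus R_2$ satisfies \eqref{excess} form finitely many invariant locally closed sets $U$ on which $c(N)$ and $c(R_2)$ are constant. The nonempty fibers of the map $G\times U\to\Rep(V)$, $(g,R_2)\mapsto g(N_0\oplus R_2)$, have dimension at least $\dim\Aut(N)+\dim O_{R_2}$. So its image has dimension at most $\dim O_N+c(R_2)$. By \eqref{excess}, this image has codimension greater than $c(M)$.
\end{proof}

\begin{proposition}\label{tube}
Every representation $M$ in a tube has a Schubert module.
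\end{proposition}

\begin{proof}
Suppose first that $M=\bigoplus_kE_k^{m_k}$. The matrices in \eqref{ringel} define a map $\delta\colon N\mapsto(d_{E_k}(N))_k$ from $\Rep(V)$ to a representation space of $r$ disjoint arrows. The spaces at the vertices of the new quiver are sums of copies of the $V_i$, and $\delta$ is equivariant for the resulting action of $G$. We have $c(\delta(M))=\sum_km_km_{k+1}=c(M)$. By Corollary~\ref{directed}, $\delta(M)$ has a Schubert module $S$. Pulling back its minimal resolution shows that $\mathrm{L}\delta^*S$ is polynomial of degree $c(M)$. Its support is $\Omega_M$ by Lemma~\ref{homlocus}.

On the normal spaces to the orbits of $M$ and $\delta(M)$, the derivative of $\delta$ is the composition map
\[
\Ext^1(M,M)\to\bigoplus_k\Hom\big(\Hom(E_k,M),\Ext^1(E_k,M)\big).
\]
This is bijective because $M=\bigoplus_k\Hom(E_k,M)\otimes E_k$. So $\delta$ is transverse at $M$ to the orbit of $\delta(M)$, on which $S$ is a line bundle. Near $M$, therefore, $\mathrm{L}\delta^*S$ is a line bundle on $\Omega_M$, and Corollary~\ref{recognize} applies.

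For a nonsemisimple $M$, put $M'=\soc M$ and $M''=M/M'$. By induction on the length and Proposition~\ref{extension}, we only need to check \eqref{generic}. For indecomposables $L,N$ of the tube, $[L,N]$ counts the integers $l\ge1$ such that $L$ has a quotient of length $l$ isomorphic to a subobject of $N$. The value $l=1$ contributes $[L,\soc N]$, and the values $l\ge2$ contribute $[L/\soc L,N/\soc N]$. Hence $[M,M]=[M,M']+[M'',M'']$. Also $[M,M']^1=[M',M']^1$ by \eqref{AR}, since $[E_k,M]=[E_k,M']$ for all $k$. So $[M,M']=[M',M']+\langle M'',M'\rangle$, which gives \eqref{generic}.
\end{proof}

\section{Schubert complexes.}\label{sec:main}

\subsection{Dynkin and extended Dynkin quivers.}

Given a directed decomposition $M=M^1\oplus\cdots\oplus M^s$, let $d^k$ be the dimension vector of $M^k$. Let $Z_M$ be the variety of points of $\Rep(V)$ together with a flag of subrepresentations $0=\RR^0\subseteq\cdots\subseteq\RR^s=V$ whose quotients have dimension vectors $d^1,\dots,d^s$. For Dynkin quivers, the projection $\pi\colon Z_M\to\Omega_M$ is one of the desingularizations of \cite{Reineke}. Put
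\[
\LL_M=\bigotimes_{k=1}^{s}\Big(\bigotimes_{i\to j}\det(V_j/\RR_j^k)^{d^k_i}\otimes\bigotimes_i\det(V_i/\RR_i^k)^{-d^k_i}\Big).
\]

\begin{theorem}\label{main}
Let $M$ be a representation of a Dynkin or extended Dynkin quiver $Q$, and let $c=c(M)$.
\begin{compactenum}[\rm (a)]
\item $M$ has a Schubert module $S_M$. Thus $S_M$ is a maximal Cohen--Macaulay module of rank one on $\Omega_M$, and its minimal resolution has length $c$, is polynomial of degree $c$, and has Euler characteristic $\qp_M$.
\item If $Q$ is bipartite, this resolution is linear and equivariant, and its $k$th term has rank $\binom ck\deg\Omega_M$.
\item If $Q$ is Dynkin, then $S_M$ is unique up to equivariant isomorphism. We have $S_M=\pi_*\LL_M$ and $\mathrm{R}^i\pi_*\LL_M=0$ for $i>0$.
\item If $Q$ is Dynkin, there is an acyclic equivariant complex $0\to A_\Z\otimes W_c\to\cdots\to A_\Z\otimes W_0$ over the integers, with each $W_k$ free over $\Z$ and polynomial of degree $c$, whose base change to any $K$ resolves $S_M$.
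\end{compactenum}
\end{theorem}

Parts (a) and (b) follow by assembling the constructions above. For uniqueness we recover the module from its class in equivariant K-theory, using Euler classes as is done in cohomology in \cite{FR}. For (d) we pass to a bipartite quiver by adding invertible arrows, a device used in type A in \cite{KR}.

\begin{proof}
{\bf Step 1.} We prove (a), (b) and the formula in (c).

\medskip
For Dynkin $Q$, use Corollary~\ref{directed}. Flat base change and the projection formula identify the iterated product in its proof with $\mathrm{R}\pi_*\LL_M$. For extended Dynkin $Q$, write $M=I\oplus R_1\oplus\cdots\oplus R_t\oplus P$, with the $R_l$ in distinct tubes. Each summand has a Schubert module by Corollary~\ref{directed} or Proposition~\ref{tube}. By \eqref{trisection} and the orthogonality of the tubes, Proposition~\ref{extension} combines them in this order. Lemma~\ref{euler} gives the Euler characteristic, and Corollary~\ref{recognize} gives linearity in (b). In the linear case, the K-polynomial for the standard grading has degree $c$ and is divisible by $(1-t)^c$. So it equals $(\deg\Omega_M)(1-t)^c$, which gives the ranks.

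\medskip\noindent{\bf Step 2.} We prove uniqueness.

\medskip
Write $\mathrm{K}^G$ for the Grothendieck group of equivariant coherent sheaves. We claim that $\mathrm{K}^G(\Omega)\to\mathrm{K}^G(\Rep(V))$ is injective for every closed invariant subset $\Omega$, and we use induction on the number of orbits. Let $\xi$ be in the kernel, and let $O_N$ be open in $\Omega$. By the self-intersection formula,
\[
\xi|_{O_N}\cdot\sum_k(-1)^k\Big[\bigwedge\nolimits^k\Ext^1(N,N)^*\Big]=0
\]
in the representation ring of $\Aut(N)$. This ring embeds in that of a maximal torus, which is a domain. The torus scales the indecomposable summands of $N$. These have no self-extensions, so $\Ext^1(N,N)$ has no zero weight and the second factor is nonzero. Hence $\xi|_{O_N}=0$. So $\xi$ comes from $\Omega\setminus O_N$, and the claim follows.

The derived fiber at the origin identifies $\mathrm{K}^G(\Rep(V))$ with the representation ring of $G$. By Lemma~\ref{euler} and the claim, two Schubert modules for $M$ have the same class in $\mathrm{K}^G(\Omega_M)$. On the smooth locus of $\Omega_M$ they are line bundles, and taking determinants shows that they are equivariantly isomorphic there. The singular locus has codimension at least two \cite{Zreg} and both modules are maximal Cohen--Macaulay, so the isomorphism extends.

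\medskip\noindent{\bf Step 3.} We prove (d).

\medskip
Let $\widetilde Q$ have vertices $i^-,i^+$ and an arrow $i^-\to i^+$ for each vertex $i$ of $Q$, and an arrow $i^-\to j^+$ for each arrow $i\to j$. Placing identity maps on the arrows $i^-\to i^+$ gives a fully faithful functor $N\mapsto\widetilde N$ which preserves the Euler form. It therefore preserves directed decompositions and $c(N)$. So $\mathrm{R}\pi_*\LL_{\widetilde M}$ is a Schubert module for $\widetilde M$, and its resolution is linear because $\widetilde Q$ is bipartite.

The data $Z_{\widetilde M}$ and $\LL_{\widetilde M}$ depend only on the $d^k$, which come from a directed decomposition over every field by Gabriel's theorem. So we may form $C=\mathrm{R}\pi_*\LL_{\widetilde M}$ over $\Z$, compatibly with base change. Grade it by the degree in the sources. Each graded piece has finitely generated homology and becomes acyclic after derived base change to any field. Hence $C$ is a module which is free over $\Z$. By the same argument, the degree $k$ part of its derived fiber at the origin is a free abelian group $W_k$ in homological degree $k$. So $C$ has a linear resolution with generators $W_0,\dots,W_c$. It is equivariant because each syzygy module is generated by its lowest part.

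The open set where the arrows $i^-\to i^+$ are invertible is $(G\times G)\times^G\Rep(V)$. Restriction to $\Rep(V)$ is therefore exact on equivariant sheaves, both over $\Z$ and over $K$, and it takes a maximal Cohen--Macaulay module of rank one on $\Omega_{\widetilde M}$ to one on $\Omega_M$. The restricted resolution is the required complex.
\end{proof}

\subsection{Wild quivers.}

\begin{theorem}\label{wild}
If $Q$ is connected and neither Dynkin nor extended Dynkin, then some orbit closure of $Q$ has no maximal Cohen--Macaulay module of rank one.
\end{theorem}

We first exhibit a singularity with no such module, and then find it on an orbit closure. Choose sextic forms $f,g\in K[z_1,\dots,z_4]$ which define a smooth curve $B\subset\PP^3$. The blowup $D$ of $\PP^3$ along $B$ is a hypersurface of bidegree $(1,6)$ in $\PP^1\times\PP^3$. Its homogeneous coordinate ring in the Segre embedding is
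\[
R=K[z_1,\dots,z_4,\;z_1g/f,\dots,z_4g/f].
\]
Let $\widehat R$ be the completion at the vertex, which is again a domain.

\begin{lemma}\label{badring}
For $p\geq0$, the ring $\widehat R[[t_1,\dots,t_p]]$ has no maximal Cohen--Macaulay module of rank one.
\end{lemma}

\begin{proof}
Such a module is free of rank one at the prime $(t_1,\dots,t_p)$, where the ring is regular. Reducing modulo the $t_i$, we may assume that $p=0$. Let $h$ be the hyperplane class of $\PP^3$, let $E$ be the exceptional divisor of $D$, and let $H=7h-E$ be the Segre polarization. The equation of $D$ and the K\"unneth formula give $R=\bigoplus_{k\ge0}\Hs^0(D,kH)$ and $\Hs^1(D,kH)=0$ for $k>0$.

Let $X$ be the blowup of $\Spec\widehat R$ at the closed point. It is regular, and it has a retraction $\rho$ onto its exceptional divisor $D$, whose conormal bundle is $\OO(H)$. Our module is invertible on $X\setminus D$, so it extends to a line bundle $\FF$ on $X$. Put $L=\FF|_D$. Since $\Hs^1(D,kH)=0$ for $k>0$, the isomorphism $\FF\cong\rho^*L$ on $D$ lifts to all infinitesimal neighborhoods, and then to $X$ by the theorem on formal functions. So the module is the completion of $\bigoplus_k\Hs^0(D,L+kH)$. As it is Cohen--Macaulay, $\Hs^1(D,L+kH)=\Hs^2(D,L+kH)=0$ for all $k\in\Z$.

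The classes $h$ and $H$ generate the Picard group of $D$, so we may take $L=bh$. Since $\omega_B=\OO_B(8)$,
\[
\Hs^2(D,bh+H)=\Hs^2(\PP^3,\mathcal I_B(b+7))=\Hs^1(B,\OO_B(b+7))=\Hs^0(B,\OO_B(1-b))^*,
\]
which is nonzero for $b\le1$. The canonical class of $D$ is $3h-H$. So $\Hs^1(D,bh-2H)$ is dual to $\Hs^2(D,(3-b)h+H)$, which is nonzero for $b\ge2$. This excludes every $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
Call a closed point of a variety {\bf bad} if its completed local ring and $\widehat R$ become isomorphic after adjoining some power series variables to each. The source and target points of a smooth morphism are either both bad or both not. By Lemma~\ref{badring}, it is enough to find a bad point on an orbit closure.

\medskip\noindent{\bf Step 1.} For an ideal $J\subseteq K[z]$, put $\Gamma(J)=\Spec K[z,s,J/s]$. We find an ideal $J$, generated in degrees at most two, such that $\Gamma(J)$ has a bad point.

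\medskip
Start with $J=(f,z_1g,\dots,z_4g)$. Inverting $f/s$ gives a Laurent polynomial ring over $R$, so $\Gamma(J)$ has a bad point. Adjoining a variable $z'$ and adding $z'-z_iz_j$ to $J$ replaces $\Gamma(J)$ by $\Gamma(J)\times\mathbf A^1$, with new coordinate $(z'-z_iz_j)/s$. After finitely many such moves we have $J=(q_1,\dots,q_m)\subseteq K[z_1,\dots,z_n]$ with $\deg q_k\le2$.

\medskip\noindent{\bf Step 2.} We realize $\Gamma(J)$ in the closure of a space of matrices in a Grassmannian.

\medskip
Put $\bar z=(1,z_1,\dots,z_n)$. Choose an $m\times(n+1)$ matrix $\ell(t)$ of linear forms in $t=(t_0,\dots,t_n)$ such that $\ell(\bar z)\bar z=q(z)$. Let $W$ be the vector space of maps
\[
U_0=K^{n+1}\oplus K\to U_1=K^{n+1}\oplus K^m,\qquad(\alpha,\beta)\mapsto(\gamma,\eta)=(t_0\alpha+\beta t,\ \ell(t)\alpha),
\]
for $t\in K^{n+1}$. Let $\overline W$ be the closure of the set of their graphs in the Grassmannian of $U_0\oplus U_1$. For $t=\bar z/s$, the graph is given by
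\[
\alpha=s\gamma-\beta\bar z,\qquad\eta=\ell(\bar z)\gamma-\beta q(z)/s.
\]
So in the chart of subspaces on which $(\beta,\gamma)$ are coordinates, $\overline W$ is isomorphic to $\Gamma(J)$.

\medskip\noindent{\bf Step 3.} We pass to an orbit closure, using the Grassmannian description of modules from \cite{BHZ}.

\medskip
Make $\Lambda=K\oplus W\oplus U_0\oplus U_1$ into a local algebra by setting $u\varphi=\varphi(u)$ for $u\in U_0$ and $\varphi\in W$, with all other products of the last three summands zero. Then $U_0$ is a left ideal. Put $M=\Lambda/U_0$ and $d=\dim M$. The annihilators of the generators of $M$ are the left ideals $U_0\lambda$ with $\lambda$ a unit, and these are exactly the graphs of the elements of $W$.

Let $\Omega$ be the orbit closure of $M$ in the variety of $\Lambda$-module structures on $K^d$. Let $\Omega'\subseteq\Omega\times K^d$ be the open set of pairs $(N,v)$ such that $v$ generates $N$. Taking annihilators makes the scheme of all pairs of a module structure and a generator into a principal $\GL_d$-bundle over the scheme of left ideals of codimension $d$. The pairs with $N\cong M$ are dense in $\Omega'$, so $\Omega'$ is the preimage of $\overline W$. Thus $\Omega'\to\overline W$ is smooth and surjective. Since $\Omega'\to\Omega$ is smooth, $\Omega$ has a bad point.

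Finally, the path algebra of $Q$ is strictly wild, so there is a fully faithful exact functor from finite-dimensional $\Lambda$-modules to representations of $Q$ \cite[Chapters XVIII, XIX]{SS}. By Zwara's theorem \cite{Zsmooth}, such a functor preserves the singularities of orbit closures up to smooth equivalence (see \cite{Chindris} for a similar application). So the orbit closure of the image of $M$ has a bad point.
\end{proof}

\begin{corollary}\label{classification}
Let $Q$ be connected.
\begin{compactenum}[\rm (a)]
\item Every representation of $Q$ has a Schubert complex if and only if $Q$ is Dynkin or extended Dynkin.
\item Every orbit closure of $Q$ has a maximal Cohen--Macaulay module of rank one with a linear resolution if and only if $Q$ is Dynkin or extended Dynkin and is bipartite.
\end{compactenum}
\end{corollary}

\begin{proof}
By Theorems~\ref{main} and~\ref{wild}, only the necessity of a bipartite orientation remains. If $Q$ contains a path of length two, place on it two nonzero maps $K\to K^3\to K$ with zero composite, and put zero elsewhere. The orbit closure is the quadric $a_1b_1+a_2b_2+a_3b_3=0$, which is factorial. Its only maximal Cohen--Macaulay module of rank one is its coordinate ring, whose resolution is not linear.
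\end{proof}

\subsection{Examples.}

\begin{example}
Take the quiver $E_1\to\cdots\to E_n\to F_n\to\cdots\to F_1$ with $\dim E_i=\dim F_i=i$. Consider the open set where the maps between the $E_i$ are injective and those between the $F_i$ are surjective. It is $G\times^B\Hom(E_n,F_n)$, where $B$ is a product of two Borel subgroups, and its orbit closures correspond to matrix Schubert varieties. So $S_M$ restricts to a $B$-equivariant maximal Cohen--Macaulay module of rank one on a matrix Schubert variety. The restricted resolution is polynomial of degree equal to the codimension, so the minimal resolution is linear by Theorem~\ref{criterion}(c).

The cokernel of Sam's complex has the same properties \cite{Sam}. Lemma~\ref{euler} and the uniqueness argument in Theorem~\ref{main} apply unchanged to this open set, so the two modules are isomorphic. Thus Sam's module is the direct image of the restriction of $\LL_M$ to a desingularization of the matrix Schubert variety.
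\end{example}

\begin{example}
For the Kronecker quiver $V_1\rightrightarrows V_2$, let $M$ be the sum of the indecomposables with dimension vectors $(2,1)$ and $(1,2)$. This is Zwara's pencil of $3\times3$ matrices, whose orbit closure is neither unibranch nor Cohen--Macaulay \cite{Zbad}. Here $c(M)=4$, the variety $Z_M$ is a vector bundle over $\PP^2\times\PP^2$, and $\LL_M=\OO(-2,3)$. The degree of $\Omega_M$ is the degree of $c_4((\RR_1^*\otimes\QQ_2)^{\oplus2})$. In terms of the hyperplane classes $a$ and $b$, the total Chern class of $\RR_1^*\otimes\QQ_2$ is
\[
1+2(a+b)+3(a^2+ab+b^2)+3ab(a+b).
\]
The coefficient of $a^2b^2$ in its square is $51$, so the Schubert complex is
\[
0\to A(-4)^{51}\to A(-3)^{204}\to A(-2)^{306}\to A(-1)^{204}\to A^{51}.
\]
\end{example}

\section{Degeneracy loci.}\label{sec:loci}

\subsection{A formula in K-theory.}

Let $\EE$ be a representation of $Q$ in vector bundles on a scheme $X$, with $\EE_i$ of rank $\dim V_i$. Local trivializations give maps to $\Rep(V)$, and the preimages of $\Omega_M$ glue to a closed subscheme $D_M(\EE)$. The polynomial $\qp_M$ is symmetric in the variables at each vertex. Let $\qp_M(\EE)$ be the element of the Grothendieck ring of vector bundles obtained by substituting $[\bigwedge^k\EE_i]$ for the $k$th elementary symmetric polynomial in the $x_{i,p}$.

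\begin{corollary}
Let $Q$ be Dynkin or extended Dynkin, and let $X$ be an equidimensional Cohen--Macaulay scheme of finite type over $K$. If $D_M(\EE)$ has codimension $c=c(M)$, then it is the support of a Cohen--Macaulay sheaf $S_M(\EE)$ with a locally free resolution of length $c$, and
\[
[S_M(\EE)]=\qp_M(\EE).
\]
This sheaf is a line bundle on the open subscheme of $D_M(\EE)$ where the fiber of $\EE$ is isomorphic to $M$. If $Q$ is Dynkin or bipartite, or if $K$ has characteristic $0$, the terms of the resolution can be taken to be associated with polynomial representations of degree $c$.
\end{corollary}

\begin{proof}
Resolve $S_M$ by equivariant vector bundles and truncate in degree $c$. In the cases listed last, use Theorem~\ref{main}(d) or the equivariant Schubert complex. By equivariance, the local pullbacks glue to a complex on $X$. It is exact off $D_M(\EE)$, so it is acyclic by the acyclicity lemma. Its cokernel has support $D_M(\EE)$ and is Cohen--Macaulay by the Auslander--Buchsbaum formula. The formula for its class is the pullback of Lemma~\ref{euler}, read in $\mathrm{K}^G(\Rep(V))$. Finally, $S_M$ is a line bundle on $O_M$, and this persists under pullback.
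\end{proof}

\subsection{Some remarks.}

\begin{remark}\label{cycles}
If $Q$ is an oriented cycle, then the quiver $\widetilde Q$ in the proof of Theorem~\ref{main} is bipartite and extended Dynkin. Restricting its Schubert complexes as in that proof gives a maximal Cohen--Macaulay module of rank one on each orbit closure of $Q$. This module has an equivariant resolution of length $c(M)$ which is polynomial of degree $c(M)$. For a single loop, this covers the closures of all conjugacy classes of matrices.
\end{remark}

\begin{remark}
We have proved uniqueness only for Dynkin quivers, and Corollary~\ref{classification} says nothing about modules of higher rank. Wild quivers also have many representations with Schubert complexes, for instance by Corollary~\ref{directed}, and it would be interesting to characterize them. Finally, for bipartite quivers Theorem~\ref{main} determines the character of each term of the complex. We do not know a combinatorial basis of these terms which extends the balanced super labelings of \cite{Sam}.
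\end{remark}

\small
\begin{thebibliography}{99}

\bibitem{ABW} K. Akin, D. Buchsbaum and J. Weyman, Schur functors and Schur complexes, {\it Adv. Math.} {\bf 44} (1982).

\bibitem{Anghel} C. Anghel, Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem, arXiv:2609.02718.

\bibitem{BZ} G. Bobi\'nski and G. Zwara, Schubert varieties and representations of Dynkin quivers, {\it Colloq. Math.} {\bf 94} (2002).

\bibitem{BHZ} K. Bongartz and B. Huisgen-Zimmermann, Varieties of uniserial representations IV, {\it Trans. Amer. Math. Soc.} {\bf 353} (2001).

\bibitem{BRW} W. Bruns, T. R\"omer and A. Wiebe, Initial algebras of determinantal rings, Cohen--Macaulay and Ulrich ideals, {\it Michigan Math. J.} {\bf 53} (2005).

\bibitem{Buch} A. Buch, Quiver coefficients of Dynkin type, {\it Michigan Math. J.} {\bf 57} (2008).

\bibitem{BF} A. Buch and W. Fulton, Chern class formulas for quiver varieties, {\it Invent. Math.} {\bf 135} (1999).

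\bibitem{Cat} A categorification of cohomological Hall algebras, preprint, arXiv:2612.33588.

\bibitem{Chindris} C. Chindris, On orbit closures for infinite type quivers, arXiv:0709.3613.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, Resultants and Chow forms via exterior syzygies, with an appendix by J. Weyman, {\it J. Amer. Math. Soc.} {\bf 16} (2003).

\bibitem{FR} L. Feh\'er and R. Rim\'anyi, Classes of degeneracy loci for quivers: the Thom polynomial point of view, {\it Duke Math. J.} {\bf 114} (2002).

\bibitem{Fei} J. Fei, On some quiver determinantal varieties, {\it J. Algebra} {\bf 441} (2015).

\bibitem{Fulton} W. Fulton, Flags, Schubert polynomials, degeneracy loci, and determinantal formulas, {\it Duke Math. J.} {\bf 65} (1992).

\bibitem{KR} R. Kinser and J. Rajchgot, Type A quiver loci and Schubert varieties, {\it J. Commut. Algebra} {\bf 7} (2015).

\bibitem{LW} A. L\H{o}rincz and J. Weyman, Free resolutions of orbit closures of Dynkin quivers, arXiv:1801.00193.

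\bibitem{MS} E. Miller and B. Sturmfels, {\it Combinatorial Commutative Algebra}, Springer, 2005.

\bibitem{PS} C. Peskine and L. Szpiro, Dimension projective finie et cohomologie locale, {\it Publ. Math. IH\'ES} {\bf 42} (1973).

\bibitem{Reineke} M. Reineke, Quivers, desingularizations and canonical bases, in {\it Studies in Memory of Issai Schur}, Birkh\"auser, 2003.

\bibitem{Rimanyi} R. Rim\'anyi, On the cohomological Hall algebra of Dynkin quivers, arXiv:1303.3399.

\bibitem{Ringel} C. M. Ringel, {\it Tame Algebras and Integral Quadratic Forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem{Sam} S. V Sam, Schubert complexes and degeneracy loci, {\it J. Algebra} {\bf 337} (2011).

\bibitem{SS} D. Simson and A. Skowro\'nski, {\it Elements of the Representation Theory of Associative Algebras}, Vol. 3, Cambridge University Press, 2007.

\bibitem{Teleman} C. Teleman, The quantization conjecture revisited, {\it Ann. of Math.} {\bf 152} (2000).

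\bibitem{Weyman} J. Weyman, {\it Cohomology of Vector Bundles and Syzygies}, Cambridge University Press, 2003.

\bibitem{Zsmooth} G. Zwara, Smooth morphisms of module schemes, {\it Proc. London Math. Soc.} {\bf 84} (2002).

\bibitem{Zbad} G. Zwara, An orbit closure for a representation of the Kronecker quiver with bad singularities, {\it Colloq. Math.} {\bf 97} (2003).

\bibitem{Zreg} G. Zwara, Orbit closures for representations of Dynkin quivers are regular in codimension two, {\it J. Math. Soc. Japan} {\bf 57} (2005).

\end{thebibliography}
\end{document}
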